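# Onset and propagation of resonant radiation from a step in nonlocal optical media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Riemann problem for a light beam in a defocusing nematic liquid crystal. The existing descriptions of its radiating dispersive shock wave are formal. Here we prove that the full equations radiate, with no modulation ansatz. For every jump and every nonlocality $\nu$, an amount of power proportional to the propagation distance is transported ahead of any ray slower than Stoker's classical shock. This shock is strictly faster than the one used by El and Smyth. For large $\nu$, an intensity ratio of at least 6 produces short waves, of strength bounded below independently of $\nu$, within a distance of exact order $\sqrt\nu$. Weak jumps produce none over long distances on this scale. For an amplitude ratio of at least 10, short waves are found ahead of each of the above rays, arbitrarily far from the step. The reason is a speed limit: long waves alone cannot carry a signal into the light ahead at more than twelve times its sound speed.

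## 1. Introduction

In a dispersive medium without loss, an initial jump opens into an expanding oscillatory zone called a dispersive shock wave (DSW) [1, 2]. If the linear dispersion relation is non-convex, the long waves of this zone can resonate with short waves, which are then shed ahead of it [3]. Light in a defocusing nematic liquid crystal is a basic example. The response of this medium is highly nonlocal, so the two wavelengths are widely separated.

The nematic Riemann problem was first treated by Smyth [4] with a Korteweg–de Vries approximation. El and Smyth [5] assigned a classical shock velocity to the lead soliton and obtained the resonant wavetrain by a WKB expansion. Baqer and Smyth [6] found that this velocity is not adequate for all jumps. They distinguished six regimes, and used Whitham shocks and Stokes expansions for the strong ones. Baqer et al. [7] followed the regimes from the nonlocal to the local limit. All these works assume the form of the solution and test it numerically. The equations are not known to be integrable, and we know of no proof that a step radiates at all, or of any rigorous estimate for the speed of the disturbance.

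The present work proves three results for the initial value problem itself.

1. For all jumps and all $\nu$, the front of the disturbance is at least as fast as the classical shock which conserves mass and momentum (Theorem 1).
2. For large $\nu$, a strong jump generates short waves at a distance of exact order $\sqrt\nu$. A weak jump does not (Theorem 2).
3. For a sufficiently strong jump, short waves occur ahead of every ray slower than the classical shock, arbitrarily far from the step (Theorem 3).

Several ideas are borrowed. Strongly nonlocal optics is known to have a kinetic limit [8], which here resembles the dynamics of cold ions in a plasma. For that system, Sagdeev [9] found a limiting speed for steady waves, and Perego et al. [10] studied the breaking of a density step asymptotically and numerically. The Lagrangian oscillator equation used below, and the resulting bound on the rate of compression, underlie the breaking criteria of [11, 12]. Our main identity is a version of the bilinear virial identity of Planchon and Vega [13], and we also use the modulated energy of Brenier and Puel [14, 15]. The new elements are the coercive form of the virial identity for the nematic response, the comparison with the classical shock, and a speed limit for unsteady waves.

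Section 2 scales the equations and Section 3 derives exact identities for them. Section 4 treats the strongly nonlocal limit. The three theorems are proved in Section 5 and compared with modulation theory in Section 6.

## 2. Nematic equations

The field envelope $u$ and the director rotation $\theta$ satisfy
$$
iu_z+\tfrac12u_{xx}-2\theta u=0,\qquad \nu\theta_{xx}-2q\theta=-2|u|^2, \tag{1}
$$
with $\theta$ bounded. We take $u(x,0)=u_0(x)$ real, with $u_0'$ a Schwartz function and
$$
u_0(-\infty)=u_3>u_1=u_0(+\infty)>0 .
$$
This includes the tanh steps used in the computations of [5, 6]. The profile $u_0$ does not depend on $\nu$.

Put $\ell=\sqrt{\nu/2q}$ and $c_3=\sqrt{2/q}\,u_3$. Measure $x$ in units of $\ell$, and set $z=\ell t/c_3$, $u=u_3\psi$ and $2\theta=c_3^2V$. Then
$$
ih\psi_t+\tfrac12h^2\psi_{xx}-V\psi=0,\qquad V-V_{xx}=\rho=|\psi|^2,\qquad h=\frac{q}{u_3\sqrt\nu}. \tag{2}
$$
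Thus $V=G*\rho$ with $G=\frac12e^{-|x|}$, and $t=2u_3z/\sqrt\nu$. The initial intensity falls from $1$ to $\rho_1=r^2$, where $r=u_1/u_3$, over a width $O(h)$. The sound speed ahead is $r$.

We fix an arbitrary $h_0$ and assume $h\le h_0$. Constants $C$ do not depend on $h$, nor on the distance $T$ below.

We measure the short waves in a region $K$ of the $(x,t)$ plane by
$$
R_h(K)=h^2\iint_K\rho_x^2\,dx\,dt . \tag{3}
$$
For bounded $K$, this is a fixed multiple of the mean square of $\partial_x|u|^2$ in the original variables.

A wavetrain whose amplitude and wavenumber are of order one in (1) gives $R_h$ of order one. The long waves of the DSW, with wavelength of order $\sqrt\nu$, give $O(h^2)$. Linear diffraction of the step gives $O(h)$, since it keeps $\|u\|_\infty$ and $\|u_x\|_2$ bounded. We therefore say that **$K$ contains short waves** if
$$
\liminf_{h\to0}R_h(K)>0 .
$$

## 3. Dispersive hydrodynamics in the power coordinate

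With $j=h\,\mathrm{Im}(\bar\psi\psi_x)$, equations (2) give
$$
\rho_t+j_x=0,\qquad j_t+\Pi_x=0,\qquad \Pi=P-\tfrac14h^2\rho_{xx},\qquad P=h^2|\psi_x|^2+\tfrac12(V^2-V_x^2). \tag{4}
$$
Define the power coordinate $M$ by $M_x=\rho$, $M_t=-j$ and $M(0,0)=0$. Then $M(x,0)-M(x,t)$ is the net power which has crossed the point $x$. The smoothed coordinate $\tilde M=G*M$ obeys
$$
\tilde M_x=V,\qquad \tilde M_t=-G*j,\qquad M=\tilde M-V_x .
$$

Let $b=b_0(x/(1+t))$, where $b_0$ is smooth and equals $1$ on $(-\infty,-1]$ and $\rho_1$ on $[1,\infty)$. Set
$$
E(t)=\tfrac12\int h^2|\psi_x|^2+(V-b)^2+(V-b)_x^2\;dx .
$$

**Lemma 1.** *The solution is global and smooth. For $T\ge1$ and $0\le t\le T$:*

*(a) $E\le CT$ and $|V_x|\le V\le C\sqrt T$.*

*(b) The integrals of $\rho$, $|j|$ and $|P|$ over any interval of length $T$ are at most $CT$, and $|M|\le C(T+|x|)$.*

*(c) $|V_t|$, $|\tilde M_t|$ and $\|M(\cdot,t)-M(\cdot,0)\|_2$ have bounds which depend on $T$ but not on $h$.*

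*Proof.* Subtract $\psi(x,0)e^{-iV(x,0)t/h}$ from $\psi$. The remainder solves a Schrödinger equation with a Schwartz source and a nonlinearity which is locally Lipschitz in each $H^k$, $k\ge1$. This gives a smooth local solution. An $L^2$ estimate and induction on $k$ show that it continues as long as $V-b$ is bounded in $H^1$.

Direct differentiation gives
$$
E'=-\int b_xj-\int(V-b)(b_t-b_{txx}).
$$
Put $y=E/(1+t)$. The formula $V=G*\rho$ gives $|V_x|\le V$, and $V\le C(1+\sqrt E)$ by Sobolev's inequality. Integrating $\rho=V-V_{xx}$, we see that the power in an interval of length $1+t$ is at most $C(1+t)(1+\sqrt y)$. Since $|j|\le\sqrt\rho\,h|\psi_x|$, it follows that
$$
(1+t)y'+y\le C(1+y^{3/4}).
$$
As $E(0)\le C$, the function $y$ is bounded. This proves global existence, (a), and the integral bounds in (b).

The bound on $M$ follows from these, from its monotonicity in $x$, and from $\int_0^T|M(x,t)-M(x,0)|\,dx\le CT^2$. Finally, (c) follows from $(G*|j|)^2\le V\,G*(h^2|\psi_x|^2)$. ∎

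Let $\chi(x,t)$ and $Z(m,t)$ be test functions, with $Z$ and its derivatives evaluated at $m=M(x,t)$. From (4),
$$
\frac{d}{dt}\int\chi(Z_t+Z_mj)\,dx=\int\Big[\chi(Z_{tt}+Z_{mm}Q)+\chi_t(Z_t+Z_mj)+\chi_xZ_m\Pi\Big]dx, \tag{5}
$$
where $Q=\rho\Pi-j^2$. Because $h^2\rho|\psi_x|^2-j^2=\frac14h^2\rho_x^2$, we have
$$
Q=\tfrac12\rho(V^2-V_x^2)+\tfrac14h^2(\rho_x^2-\rho\rho_{xx}). \tag{6}
$$
Neither term in (6) has a sign. However, substituting $\rho=V-V_{xx}$ in the first shows that $Q$ is non-negative up to a derivative:
$$
Q=S-N_x,\qquad S=\tfrac12\big(V^3+VV_x^2+h^2\rho_x^2\big),\qquad N=\tfrac12V^2V_x-\tfrac16V_x^3+\tfrac14h^2\rho\rho_x . \tag{7}
$$

**Lemma 2.** *On any unit interval $I$, for $T\ge1$ and $t\le T$,*
$$
\int_I\rho^4\le C\sqrt T\int_IV^3+CT\int_I\rho_x^2,\qquad \int_I(1+\rho)\big(|N|+h^2|\rho_x|\big)\le C\sqrt T\int_I(1+S). \tag{8}
$$

*Proof.* Let $\mu=\int_I\rho$. Then $\mu\le2e\min_IV$ and $\max_IV\le e\min_IV$. Also
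$$
\max_I\rho^{3/2}\le\mu^{3/2}+\tfrac32\mu^{1/2}\|\rho_x\|_{L^2(I)} .
$$
Hence $\int_I\rho^4\le C(\mu^4+\mu^2\int_I\rho_x^2)$, which gives the first bound. The second follows from the first, from $|N|\le V^3+h^2\rho|\rho_x|$, and from the Cauchy–Schwarz inequality. ∎

Finally, take $\chi=1$ in (5), and $Z=\varphi$ compactly supported in $\mathbb R\times[0,\infty)$. Two integrations by parts give
$$
\tfrac12\int\varphi_{mm}\rho(V^2-V_x^2)\,dx=\int\varphi V_{xx}\,dx=\int\varphi\,(V-\rho)\,dx .
$$
Integrating the second term of (6) by parts as well, and using $j=0$ at $t=0$, we obtain
$$
\int\varphi_t\,dx\Big|_{t=0}+\iint(\varphi_{tt}+V\varphi)\,dx\,dt-\iint\varphi\,dm\,dt=h^2\iint\Big(\tfrac1{12}\varphi_{mmmm}\rho^4-\tfrac12\varphi_{mm}\rho_x^2\Big)dx\,dt. \tag{9}
$$

## 4. Strongly nonlocal limit

Fix $T$ and let $h_n\to0$. By Lemma 1, the functions $V$ and $\tilde M$ are uniformly Lipschitz, and $V_x$ is locally of uniformly bounded variation in $x$. Along a subsequence, therefore, $V$ converges locally uniformly and $M(\cdot,t)$ converges in $L^1_{\rm loc}$, uniformly in $t\le T$. We keep the names $V$ and $M$ for the limits.

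Let $X(m,t)=\inf\{x:M(x,t)>m\}$ be the position of the label $m$. The value of $V$ at this label is
$$
V=\tfrac12\int e^{-|X(m,t)-X(m',t)|}\,dm'. \tag{10}
$$
The specific volume $\tau=X_m$ is a non-negative measure. Initially it equals $\tau_0=1$ for $m<0$ and $\tau_0=1/\rho_1$ for $m>0$.

**Lemma 3.** *Suppose that $R_{h_n}\to0$ on bounded subsets of $\{x>\xi(t),\ 0<t<T\}$. Suppose also that $X\ge\xi(t)+2$ on $U=\{m>\mu(t),\ 0\le t<t_1\}$, where $t_1\le T$ and $\mu$ is continuous and non-decreasing. The case $\xi=\mu=-\infty$ is allowed. Then on $U$ the map $X$ is continuous and is Lipschitz in $m$. For $m\ne0$, the function $\tau\ge0$ is continuous and solves*
$$
\tau_{tt}+V\tau=1,\qquad \tau(m,0)=\tau_0,\qquad\tau_t(m,0)=0. \tag{11}
$$

*Proof.* Let $\varphi$ be compactly supported in $U$. For large $n$, its composition with the power coordinate is supported in a bounded part of $x>\xi(t)+1$. By the first bound in (8), the right side of (9) then tends to zero.

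In the limit, $\int\varphi\,dx=\int\varphi\,\tau(dm)$. Since $V\ge0$, we obtain $\tau_{tt}\le1$ weakly, with the stated initial data. Hence $0\le\tau\le\tau_0+t^2/2$, and $X$ is Lipschitz in $m$. It is jointly continuous because $M$ is continuous in $t$ with values in $L^1_{\rm loc}$.

The limit of (9) is now the weak form of (11). For each $m$ this is a linear ordinary differential equation, whose coefficient is continuous in $(m,t)$. ∎

Thus, in the absence of short waves, the specific volume of each label is a forced oscillator which is not allowed to cross zero.

## 5. Dam break problem for the nematic system

### 5.1 Classical shock solution

The dispersionless form of (4) is the shallow water system, with $\Pi=j^2/\rho+\rho^2/2$. Its dam break solution, due to Stoker [16], consists of a rarefaction wave, a shelf $\rho_2\in(\rho_1,1)$ and a shock of velocity $s_c$, where
$$
2(1-\sqrt{\rho_2})=(\rho_2-\rho_1)\sqrt{\frac{\rho_1+\rho_2}{2\rho_1\rho_2}},\qquad s_c=\sqrt{\frac{\rho_2(\rho_1+\rho_2)}{2\rho_1}}. \tag{12}
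$$
We call its intensity $\rho_c$ and its power coordinate $M_c$. In the rarefaction wave $\rho_c^{3/2}=-M_c/t$. Note also that $\rho_1s_c<\rho_2^{3/2}$.

The velocity $s_+$ of [5] is different, because the jump conditions used there conserve velocity in place of momentum. The root on the right of the first equation in (12) is then replaced by the smaller quantity $\sqrt{2/(\rho_1+\rho_2)}$, so the shelf is higher. In both cases the shock velocity equals $2(1-\sqrt{\rho_2})/(1-\rho_1/\rho_2)$, which decreases with $\rho_2$. Hence
$$
s_c>s_+\quad\text{for every jump.} \tag{13}
$$

### 5.2 Velocity of the front

**Theorem 1.** *Let $0<r<1$ and $0<s<s_c$. There are $c,A,T_0>0$ such that, for all $h\le h_0$ and $T\ge T_0$,*
$$
\max\big\{|M(x,t)-M(x,0)|:\ 0\le t\le T,\ st\le x\le AT\big\}\ge cT .
$$

*Proof.* Suppose not. Then there are $T_n\to\infty$ and $h_n\le h_0$ such that
$$
T_n^{-1}M(T_nx,T_nt)\to\rho_1x\quad\text{for }x>st,\ 0\le t\le1. \tag{14}
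$$
We show that (14) is impossible. Throughout, $x$, $t$ and $M$ are measured in units of $T_n$, which leaves (5) unchanged.

*Step 1: compactness.* By Lemma 1, the quantities $V$, $j$ and $P$ are bounded in $L^2_{\rm loc}$, $L^1_{\rm loc}$ and $L^1_{\rm loc}$ respectively, uniformly in $t$. Also $M-\tilde M=O(T_n^{-1/2})$. Thus $\tilde M$ is uniformly Hölder in $x$, while $M_t$ is bounded in $L^1_{\rm loc}$.

Along a subsequence, $M$ therefore converges locally uniformly to a continuous $\bar M$. Moreover $V\rightharpoonup\bar\rho=\bar M_x$, and $j$ and $P$ converge weakly to measures $\bar j$ and $\bar P$. These satisfy $\bar j=-\bar M_t$ and $\bar j_t+\bar P_x=0$. The energy bound shows that $\bar M\to-\infty$ as $x\to-\infty$, uniformly in $t$.

In the wedge $x>st$ we have $\bar\rho=\rho_1$ and $\bar j=0$, so $\bar P$ does not depend on $x$ there. Now $|P-\frac12\rho_1^2-\rho_1(V-\rho_1)|$ is bounded by twice the energy density for $x>2$. Hence $\bar P-\frac12\rho_1^2$ has finite total mass at large $x$. It follows that $\bar P=\frac12\rho_1^2$ in the wedge.

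*Step 2: an inequality for the limit.* Insert (7) and $\Pi=P-\frac14h^2\rho_{xx}$ in (5), and integrate the two derivative terms by parts. Each gains a factor $T_n^{-1}$. By (8), the resulting errors are at most
$$
CT_n^{-1/2}\iint\omega\,(1+S),\qquad \omega=(1+x^2)^{-2}.
$$
This holds for compactly supported $\chi$ and smooth $Z$. It also holds for $\chi=\omega$ and $Z=m^2/2$, since $|M|\le C(1+|x|)$.

With the latter choice the errors can be absorbed, and Lemma 1(b) gives $\iint\omega S\le C$. Thus all the errors tend to zero.

Now let $\chi\ge0$ have compact support in $\mathbb R\times[0,1)$, and let $Z$ be smooth and convex in $m$. Since $S\ge V^3/2$, weak lower semicontinuity gives
$$
\iint\Big[\chi\big(Z_{tt}+\tfrac12Z_{mm}\bar\rho^3\big)+\chi_tZ_t\Big]+\iint Z_m(\chi_t\bar j+\chi_x\bar P)+\int\chi Z_t\,dx\Big|_{t=0}\le0, \tag{15}
$$
with $Z$ evaluated at $\bar M$. The classical solution is a weak solution with Lipschitz $M_c$ and with $Q=\rho_c^3/2$. It therefore satisfies (15) with equality.

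*Step 3: the test function.* Put $a_2=\rho_2^{3/2}$. Let $a(m,t)$ solve $a_t=aa_m$, with smooth non-increasing data equal to $1$ for $m\le-\epsilon$ and to $a_2$ for $m\ge0$. The characteristics diverge, so $a$ is smooth and $a_m\le0$. As $\epsilon\to0$, the function $k=a^{2/3}$ tends to the classical intensity behind the shock, expressed in terms of $m$. The convergence is uniform away from $t=0$.

The equation for $a$ says that
$$
d\alpha=a^{1/2}\,dt-a^{-1/2}\,dm
$$
is an exact form. Take $\alpha(0,0)=0$, so that $\alpha=(a_2t-m)/\sqrt{a_2}$ for $m\ge0$. Let $\beta=(a_2-\rho_1s_c)/\sqrt{a_2}>0$. Choose a smooth $f$ which vanishes for $\alpha\ge\beta/2$ and has $f''>0$ for $\alpha<\beta/2$. Then $f'\le0$, and $Z=f(\alpha)$ satisfies
$$
Z_{mm}=\frac{f''}{a}+\frac{f'a_m}{2a^{3/2}}\ge\frac{f''}{a}\ge0,\qquad Z_{tt}=k^3Z_{mm}. \tag{16}
$$

In the region $x\le s_ct$, both $\bar M$ and $M_c$ are at most $\rho_1s_ct$, so $\alpha\ge\beta t$. Hence in this region $Z$ vanishes, for both solutions, outside a compact subset of $\{t\le\frac12\}$ which does not depend on $\epsilon$. Choose $\chi=1$ near that subset. Derivatives of $\chi$ then contribute only in $x>s_ct$, where the two solutions coincide by Step 1.

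*Step 4: comparison.* By (16),
$$
Z_{tt}+\tfrac12Z_{mm}\rho^3=Z_{mm}\big[L(\rho,k)+\tfrac32k^2\rho\big],\qquad L(\rho,k)=\tfrac12(\rho-k)^2(\rho+2k)\ge0 .
$$
Put $\Gamma(m,t)=\int_{-\infty}^mk^2Z_{mm}\,dm$. Then
$$
\int\chi k^2Z_{mm}\,\rho\,dx=-\int\chi_x\Gamma\,dx,
$$
which is the same for both solutions. Subtracting the two versions of (15) leaves
$$
\iint_{x<s_ct}\chi Z_{mm}L(\bar\rho,k)\Big|_{m=\bar M}\le\iint_{x<s_ct}\chi Z_{mm}L(\rho_c,k)\Big|_{m=M_c}.
$$
The right side tends to zero with $\epsilon$. Indeed $k\to\rho_c$, while $\int Z_{mm}\,dm$ stays bounded because $Z_m=-f'a^{-1/2}$ does.

The left side is at least
$$
\frac{L(\rho_1,\rho_2)}{a_2}\iint_{st<x<s_ct}\chi\,f''\Big(\frac{a_2t-\rho_1x}{\sqrt{a_2}}\Big)dx\,dt .
$$
This is positive and does not depend on $\epsilon$, which is a contradiction. ∎

### 5.3 Onset of the resonant wavetrain

**Theorem 2.**

*(a) If $u_3^2\ge6u_1^2$, some bounded subset of $\mathbb R\times[0,4]$ contains short waves. That is, they are present within the distance $z=2\sqrt\nu/u_3$.*

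*(b) For each $r$ there is $t_*(r)>0$ such that $R_h(K)\to0$ for every bounded $K\subset\mathbb R\times[0,t_*]$. Moreover $t_*(r)\to\infty$ as $r\to1$.*

*Proof of (a).* Otherwise there is a sequence $h_n\to0$ along which $R_{h_n}\to0$ on every bounded subset of the strip. Lemma 3 then gives (11) for all $m\ne0$ and, by continuity, for $t\le4$.

We first bound $\tau$ from above by a comparison argument. Consider a family of labels with a common $\tau_0$. Let $\hat\tau=\tau_0+\frac12(1-\beta)t^2$, where $0<\beta\le1$ and $\beta/\hat\tau\le\frac12$. Let $d(t)$ be the supremum of $(\tau-\hat\tau)_+$ over the family, and suppose that $V\ge\beta/(\hat\tau+d)$ on it. Then
$$
(\tau-\hat\tau)_{tt}+\frac{\beta}{\hat\tau}(\tau-\hat\tau)=\tau\Big(\frac\beta{\hat\tau}-V\Big)\le\frac d2 .
$$
Since $4<\pi\sqrt2$, Sturm's theorem shows that the Green function of the left side lies between $0$ and $t-t'$. So $d(t)\le\frac12\int_0^t(t-t')\,d(t')\,dt'$, and $d=0$.

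For the family $m<0$, the labels behind $m$ in (10) supply the hypothesis with $\beta=\frac12$. Hence $\tau\le1+t^2/4\le5$ there. Since $1/\rho_1\ge6$, the hypothesis then holds for the family $m>0$ with $\beta=1$, so $\tau\le1/\rho_1$ there. At $m=0$, formula (10) now gives
$$
V\ge\frac2{4+t^2}+\frac{\rho_1}2\ge\frac{4-t}8+\frac{\rho_1}2 .
$$

Let $g=\rho_1\tau(0+,t)$, so that $0\le g\le1$, $g(0)=1$ and $g'(0)=0$. With $\sigma=4-t$,
$$
g''+\frac\sigma8\,g\le\rho_1\Big(1-\frac g2\Big)\le\frac16-\frac g{12}. \tag{17}
$$
We test (17) against
$$
y=\sigma-\frac{\sigma^3}{72}-\frac{\sigma^4}{100}+\frac{\sigma^6}{5000},
$$
which is non-negative for $0\le\sigma\le4$. A direct calculation gives
$$
y''+\Big(\frac1{12}+\frac\sigma8\Big)y=\sigma^2\Big(\frac1{200}-\frac\sigma{864}\Big)+\sigma^4\Big(\frac{247}{72000}-\frac\sigma{800}+\frac{\sigma^2}{60000}+\frac{\sigma^3}{40000}\Big).
$$
Both brackets on the right are positive on $[0,4]$. For the second, use $\sigma^3\ge48\sigma-128$.

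Multiplying (17) by $y$ and integrating by parts, we find
$$
g\big|_{t=4}-y_\sigma\big|_{\sigma=4}\le\frac16\int_0^4y\,d\sigma .
$$
But $g\ge0$ and $-y_\sigma|_{\sigma=4}>0.997$, while the right side is less than $0.922$. This is a contradiction.

*Proof of (b).* With $V$ given by (10), equation (11) is an ordinary differential equation for $\tau$ in $L^\infty$. It is Lipschitz on sets where $\tau$ and $1/\tau$ are bounded, and $\tau=1$ is an equilibrium. Hence there is $t_*(r)$ as in the statement with the following property. For all data $1\le\tau_0\le1/\rho_1$ starting from rest, $\tau$, $1/\tau$ and $\tau_t$ remain uniformly bounded on $[0,t_*]$.

Take for the data a smooth step of width $\epsilon$. The $m$-derivatives of $\tau$ obey linear equations, so they remain in $L^2$. We obtain a smooth solution of
$$
\rho^*_t+(\rho^*w)_x=0,\qquad w_t+ww_x+V^*_x=0,\qquad V^*=G*\rho^*,
$$
with $w\in H^k$ for all $k$. The functions $\rho^*$, $w$ and $w_x=\tau_t/\tau$ are bounded independently of $\epsilon$.

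Put $\phi=V-V^*$ and $D=-ih\partial_x-w$. The modulated energy $F=\frac12\int|D\psi|^2+\phi^2+\phi_x^2$ satisfies
$$
F'=-\int w_x\Big(|D\psi|^2+\tfrac12\phi^2-\tfrac12\phi_x^2\Big)+\frac{h^2}4\int w_{xxx}\,\rho\le CF+C_\epsilon h^2 .
$$
If $\epsilon\to0$ slowly enough with $h$, then $F\to0$ uniformly on $[0,t_*]$.

Consequently $V-V^*\to0$ in $H^1$, and $M-M^*\to0$ locally uniformly. The differences between $j$ and $P$ and their counterparts for the reference solution tend to zero against uniformly Lipschitz functions of compact support. Lemma 1 also gives $h^2\int_I(\rho^2+|\rho_x|)=O(h)$ on bounded intervals.

Apply (5) and (7) to both solutions, with $Z=m^2/2$ and a cutoff $\chi(x)\ge0$, and subtract. Every term tends to zero except possibly $\frac12h^2\iint\chi\rho_x^2$. So this term tends to zero as well. ∎

### 5.4 Radiation ahead of the shock

The next result is the speed limit for long waves. It assumes nothing about short waves behind the line $x=st+x_0$, and it does not assume a steady profile.

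**Proposition.** *Let $s\ge12r$, $x_0\ge0$ and $T>3/r$. Suppose that $h_n\to0$ and that $R_{h_n}\to0$ on bounded subsets of $\{x>st+x_0,\ 0<t<T\}$. Then the limit of Section 4 satisfies*
$$
|M(x,t)-\rho_1x|\le\tfrac12\rho_1\qquad\text{for }x\ge st+x_0+C\sqrt T,\quad t\le T-3/r .
$$

*Proof.* System (2) is invariant under $\psi\to\psi/r$, $V\to V/r^2$, $t\to rt$, $h\to h/r$. We may therefore assume that $\rho_1=1$ and $s\ge12$. Let $d=4\sup\sqrt{2E}\le C\sqrt T$, the supremum being over $n$ and $t\le T$. Set
$$
m_0(t)=x_0+d+4+s(t+3),\qquad B=e^{-\frac23(m-m_0(t))},\qquad\kappa=-\tau_t/\tau .
$$
Let $H(t_1)$ be the statement that on $W=\{m\ge m_0(t),\ 0\le t\le t_1\}$ equation (11) holds, $\tau>0$, and
$$
-\tfrac18B\le\kappa\le\tfrac94B. \tag{18}
$$
Clearly $H(0)$ holds. We assume $H(t_1)$, with $t_1\le T-3$, and improve (18).

*Step 1: consequences of (18).* Since $2s/3\ge8$, we have $\int_0^tB\le B/8$ and $\int_0^tB^2\le B^2/16$. Hence $-B/64\le-\log\tau\le9B/32$ on $W$, and
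$$
\tfrac34<\tau<1.02,\qquad-\tfrac1{60}B\le1-\tau\le\tfrac9{32}B,\qquad-\tfrac1{64}B\le\tfrac1\tau-1\le\tfrac13B. \tag{19}
$$
In particular $\int_{m_0}^\infty|1-\tau|\,dm\le\frac{27}{64}$. So $X-m$ has a limit as $m\to\infty$, and this limit is zero by Lemma 1(c). Thus $|X-m|<\frac12$ on $W$.

Two labels $m,m'\ge m_0(t)$ are at least $\frac34|m-m'|$ apart, and also at least $|m-m'|-\frac{27}{64}$ apart. Therefore
$$
\tfrac12\int_{m_0(t)}^\infty e^{-|X(m)-X(m')|}B(m')\,dm'\le\tfrac95e^{27/64}B(m)\le2.75\,B(m). \tag{20}
$$

*Step 2: equation (11) holds for three more units of $t$.* Take $t'\in[-3,t_1]$, and put $m'=m_0(t')$ and $t''=\max(0,t'-1/s)$. At $t''$, the label $m'-1$ lies at a point $x_1\ge m'-\frac32$.

Let $\eta(m)$ rise linearly from $0$ to $1$ on $[m'-1,m']$ and be constant elsewhere. For any bounded interval $I$, before passing to the limit,
$$
\Big|\frac d{dt}\int_I\eta(M)\,dx\Big|\le\int\eta'(M)|j|\,dx\le\sqrt{2E}.
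$$
This Lipschitz bound survives in the limit. At $t''$, we have $\eta(M)=0$ to the left of $x_1$. So the label $m'$ cannot fall more than $d$ behind $x_1$ for $t''\le t\le t'+3$.

Before $t''$ this label lies in $W$. It follows that $X(m',t)\ge st+x_0+2$ for all $t\le t'+3$. By Lemma 3, (11) holds, with $\tau\ge0$, on
$$
U=\{m>m_0(t-3),\ 0\le t<t_1+3\}.
$$

*Step 3: the lower bound.* By (11),
$$
\kappa_t=\kappa^2+(V-1)-(1/\tau-1). \tag{21}
$$
Keep only the labels $m'\ge m_0(t)$ in (10), and write $dm'=dX+(1-\tau)\,dm'$. Then (19) and (20) give
$$
V-1\ge-\tfrac12B-\tfrac{2.75}{60}B\ge-0.55\,B. \tag{22}
$$
Hence $\kappa\ge-\frac18(0.55+\frac13)B\ge-\frac19B$.

*Step 4: the upper bound.* Fix $t_2\le t_1$, and mark with a circle the quantities belonging to the label $m^\circ=m_0(t_2)$. By Step 2, this label has $\tau\ge0$ and $\tau_{tt}\le1$ until $t_2+3$. Thus, with values taken at $t_2$,
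$$
0\le\tau^\circ+\tau_t^\circ\,t'+\tfrac12t'^2\qquad\text{for }0\le t'<3 .
$$
The choice $t'=\sqrt{2\tau^\circ}$ gives $\kappa^\circ(t_2)\le\sqrt{2/\tau^\circ}<1.634$.

This limits the total force which the label can have felt. Indeed (21), (19) and (22) give
$$
\int_0^{t_2}(V^\circ-1)_+\,dt\le1.634+\frac1{24}+\frac{0.55}8<1.75. \tag{23}
$$

Now solve the equation for $V-1$ on $x>X^\circ$, with boundary value $V^\circ-1$. The source is $(1-\tau)\,dm$, and the Dirichlet Green function lies between $0$ and $G$. For $m\ge m^\circ$ and $t\le t_2$, (19) and (20) therefore yield
$$
V(m,t)-1\le B(m,t_2)\,(V^\circ(t)-1)_++0.78\,B(m,t).
$$
Integrating (21) and using (23), we find
$$
\kappa(m,t_2)\le\Big(\frac{81}{256}+1.75+\frac{0.78}8+\frac1{512}\Big)B(m,t_2)<2.2\,B(m,t_2).
$$
Both bounds in (18) have been strictly improved.

*Step 5: continuation.* It remains to control $\kappa/B$ at large $m$ in $U$. By Lemma 1, $V\to1$ as $x\to\infty$, uniformly in $t$. So (11) gives $|1-\tau|\le0.1$ for all $m$ beyond some $m_1$. There, the representation used in Step 4 gives
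$$
|\tau_{tt}|\le C_T\Big(e^{-0.9m}+|1-\tau|+\int_{m_1}^\infty e^{-0.9|m-m'|}\,|1-\tau(m')|\,dm'\Big).
$$
The integral operator is bounded both on $L^\infty$ and on $e^{-0.8m}L^\infty$. Picard iteration then shows that $|1-\tau|+|\tau_t|\le C_Te^{-0.8m}$.

Thus $\kappa/B\to0$ as $m\to\infty$, uniformly in $t$. By continuity on $U$, the set of $t_1$ for which $H(t_1)$ holds is both open and closed in $[0,T-3]$. So $H(T-3)$ holds, and the bound $|X-m|<\frac12$ of Step 1 proves the Proposition. ∎

**Theorem 3.** *Suppose that $s_c>12r$, which is true whenever $u_1\le u_3/10$. For every $s<s_c$ there are $\epsilon,T_0>0$ such that, for each $T\ge T_0$, some bounded subset of*
$$
\{x>st+\epsilon T,\ 0<t<T\}
$$
*contains short waves.*

*Proof.* With $\lambda=\rho_2/\rho_1$, equations (12) read
$$
\frac1r=\sqrt\lambda+(\lambda-1)\sqrt{\frac{\lambda+1}{8\lambda}},\qquad\Big(\frac{s_c}r\Big)^2=\frac{\lambda(\lambda+1)}2 .
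$$
The first expression increases with $\lambda$ and is less than $9.95$ at $\lambda=17$. So $r\le1/10$ implies $\lambda>17$ and $(s_c/r)^2>153>144$.

Increasing $s$ shrinks the region, so we may assume $s\ge12r$. If the theorem fails, then for each integer $n$ there is $T_n\ge n$ for which no bounded subset of $\{x>st+T_n/n,\ 0<t<T_n\}$ contains short waves. A diagonal sequence of values of $h$ then satisfies the hypothesis of the Proposition with $x_0=T_n/n$.

Since $M$ is monotone in $x$, we can pick $h_n$ from this sequence so that $|M-\rho_1x|\le2$ for
$$
st+T_n/n+C\sqrt{T_n}+1\le x\le nT_n,\qquad t\le T_n-3/r .
$$
This gives (14) along the scales $T_n-3/r$, which was shown to be impossible. ∎

## 6. Comparison with modulation theory

El and Smyth [5] place the resonant wavetrain ahead of the ray $x=s_+t$. By (13), Theorem 1 proves for every jump and every $\nu$ that the disturbance does extend beyond this ray. For $r=0.5$ the formulae give $s_+\approx0.886$ and $s_c\approx0.941$. For $r=0.1$ they give $s_+\approx0.831$ and $s_c\approx1.245$. In the latter case Theorem 3 shows that, for large $\nu$, short waves are present ahead of the ray.

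The theorems also correct the predicted extent of the wavetrain. In [5] its front moves at
$$
c_g=s_++\sqrt{s_+^2-2r^2},
$$
which tends to $4(\sqrt2-1)\approx1.66$ as $r\to0$. On the other hand, $s_c\to2$. For small $r$ the disturbance therefore outruns the predicted front, whatever the value of $\nu$. This is consistent with the report in [5] that the leading edge is poorly predicted as $u_1$ decreases.

The constants 6, 10 and 12 are sufficient and are not claimed to be sharp. At $\nu=200$, resonant waves are seen for considerably weaker jumps [5, 6]. For steady waves of (11) with $\rho_1=1$, Sagdeev's method [9] gives, with $\phi=V-1$,
$$
\tfrac12\phi_x^2=\tfrac12\phi^2+\phi-s^2+s\sqrt{s^2-2\phi}\,.
$$
This has a smooth solitary wave exactly when $1<s<2$. It is natural to conjecture that 12 can be lowered towards 2 in the Proposition.

## 7. Conclusions

The radiating character of the nematic Riemann problem has been derived from the full equations. The classical shock velocity is a lower bound for the speed of the front, for all jumps and all nonlocalities. In the strongly nonlocal limit, a strong jump generates short waves at a distance of order $\sqrt\nu$. When the jump is strong enough, the front must move faster than long waves can, and short waves are then found ahead of every slower ray, arbitrarily far from the step.

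Several questions remain open. The theorems do not give the amplitude or wavenumber of the radiation, nor do they show that it is periodic. Theorem 1 concerns the whole disturbance and does not locate the lead soliton. Theorems 2 and 3 take $\nu\to\infty$ at a fixed scaled distance, and the lower bound in Theorem 3 depends on that distance. A positive rate of radiation as $z\to\infty$ at fixed $\nu$ has still to be proved.
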